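\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}
\renewcommand{\qedsymbol}{$\sharp$}
\newcommand{\PP}{\mathbf P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\cg}{cov.gon}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title{Rational maps on ample divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective $n$-fold, $n\ge 2$, and let $Y\subset X$ be a smooth ample divisor. One expects a map on $Y$ to come from $X$ whenever its fibers are small compared with $Y$. We measure size by $Y$ itself: the \emph{degree} of a $k$-dimensional subvariety $Z\subset X$ is $\deg Z=Y^k\cdot Z$.

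For morphisms with fibers of large dimension no numerical condition is needed.

\begin{thm}[Sommese \cite{So}]
A surjective morphism $Y\to B$ with $\dim Y\ge\dim B+2$ extends to a morphism $X\to B$.
\end{thm}

This fails in relative dimension zero and one, and it fails for rational maps. In relative dimension one there are results for special targets and special fibers; see the survey \cite{BI}, and \cite{Li}, \cite{Liu}. For pencils there is a numerical criterion. It is due to Serrano \cite{Se} for surfaces and, under further assumptions, for threefolds. Reider \cite{Re} approached it through Bogomolov's inequality, and Paoletti obtained the following form, which also holds for singular $Y$.

\begin{thm}[Paoletti \cite{Pa}]\label{thm:pa}
A morphism $Y\to\PP^1$ whose fibers have degree $f$ extends to a morphism $X\to\PP^1$ if $Y^n>(f+1)^2$.
\end{thm}

For $n=2$ this controls the gonality of $Y$. In higher dimension the corresponding invariant is the degree of irrationality $\irr(Y)$, the least degree of a dominant rational map $Y\dashrightarrow\PP^{n-1}$. It was studied for hypersurfaces of projective space in \cite{BCD} and \cite{BDELU}. For general $X$ there is an asymptotic result. Given an ample line bundle $L$, let $\mu(X,L)$ be the least $L$-degree of the general fiber of a dominant rational map $X\dashrightarrow\PP^{n-1}$.

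\begin{thm}[Levinson--Stapleton--Ullery \cite{LSU}]\label{thm:lsu}
Suppose that $Y\in|dL|$, with $d$ sufficiently large in terms of $X$ and $L$. Then every map computing $\irr(Y)$ extends to $X$, and $\irr(Y)=d\,\mu(X,L)-O(1)$.
\end{thm}

We prove a numerical extension theorem for rational maps of every relative dimension, on every smooth ample divisor. For $k\ge1$, let $\delta_k(Y)$ be the least degree of a $k$-dimensional subvariety of $Y$ through a very general point of $Y$, and define $\delta_k(X)$ in the same way. Thus $\delta_{n-1}(Y)=\delta_n(X)=Y^n$. Let $\delta_0(Y)$ be the least $r\ge1$ such that every dense open subset of $Y$ contains $r$ distinct points imposing dependent conditions on $H^0(X,K_X+Y)$. By a general fiber of a rational map we always mean its closure. The map is \emph{almost holomorphic} if it is regular along its general fiber.

\begin{thm}\label{thm:main}
Let $\phi:Y\dashrightarrow B$ be a dominant rational map to a projective variety of positive dimension. Let $m$ be the dimension and $f$ the degree of its general fiber. If $m=0$, assume that a desingularization of $B$ has $p_g=0$. Let $1\le\gamma\le\delta_m(Y)$, and suppose that
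\begin{equation}\label{eq:main}
\delta_k(Y)>(2n)^n\,f\,\Big(\frac{3nf}{\gamma}\Big)^{k-m}\qquad\text{for }m<k\le n-1.
\end{equation}

\noindent(i) The map $\phi$ extends to a rational map $\psi:X\dashrightarrow B$ whose general fiber has degree less than $f+\gamma$.

\noindent(ii) If $\gamma=1$, then $\psi$ is almost holomorphic.

\noindent(iii) If $\gamma=1$, $\phi$ is a morphism, and either $m\ge1$ or $n=2$, then $\psi$ is a morphism.
\end{thm}

The choice $\gamma=1$ is always allowed. The hypothesis then involves only intersection numbers on $Y$. For a pencil it reads $Y^n>\mathrm{const}\cdot f^2$, as in Theorem \ref{thm:pa}. Part (iii) with $m=1$ treats the first case left out by Sommese's theorem, with no restriction on the target or on the genus of the fibers. When $\gamma$ is comparable with $f$, the hypothesis is linear in $f$, like Bogomolov's inequality on surfaces. The inequalities \eqref{eq:main} are optimal up to a factor depending only on $n$ (Example \ref{ex:sharp}).

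The proof also gives an unconditional Lefschetz theorem for moving subvarieties. Recall that the covering gonality $\cg(Y)\le\irr(Y)$ is the least gonality of a curve through a general point of $Y$.

\begin{thm}\label{thm:lef}
Let $c_n=(2n)^{-2n(n-1)}$. For $1\le k\le n-1$,
$$c_n\min_{j>k}\delta_j(X)\ \le\ \min_{j\ge k}\delta_j(Y)\ \le\ \min_{j>k}\delta_j(X).$$
Furthermore, $\cg(Y)\ge c_n\min_{j\ge1}\delta_j(X)$.
\end{thm}

As an application, Theorem \ref{thm:lsu} holds uniformly in the polarized variety. There is a constant $C_n$, depending only on $n$, such that for every ample $L$, with $\mu=\mu(X,L)$, and every smooth $Y\in|dL|$,
$$d\mu-C_n\mu^2<\irr(Y)\le d\mu\qquad\text{as soon as }d\ge C_n\mu^2$$
(Corollary \ref{cor:irr}). In \cite{LSU} the threshold and the error term depend on $K_X$ and on a projective embedding of $X$. We have not optimized our constants, and we use the smoothness of $Y$ in an essential way. Theorem \ref{thm:pa}, and the bound of Chen--Church--Zhao \cite{CCZ} on the covering gonality of members of $|dL|$ for large $d$, have better constants and allow singularities.

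The extension is constructed one fiber at a time. Consider the divisors in $|aY|$, $a\gg0$, with high multiplicity along a fiber $F$ of $\phi$. The numerical hypothesis forces $F$ to be a component of their base locus on $Y$. On the other hand, adjunction shows that $F$ cannot be a log canonical center on $X$. Hence $F$ lies in a center of dimension $m+1$, whose degree turns out to be close to $f$. These centers are the fibers of $\psi$.

Several of the tools are borrowed. Differentiation in the parameters comes from Ein--K\"uchle--Lazarsfeld \cite{EKL}, and its use with a B\'ezout inequality is modeled on the product theorem, as in \cite{FW}. The cutting down of a one-dimensional center is as in \cite{AS} and \cite{CCZ}. The proof that a family of centers has order one adapts the arguments of \cite{BCD} and \cite{LSU} for $m=0$. Part (iii) uses the obstruction theory familiar from \cite{Li}.

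\section{Base loci and log canonical centers}

We begin by recalling two facts about an effective $\mathbf Q$-divisor $D$ on $X$. An \emph{lc center} of $(X,D)$ is the center of a divisor of log discrepancy zero, provided the pair is log canonical at the generic point of that center.

\begin{thm}[Kawamata {\cite[\S1]{Ka}}]\label{thm:min}
Suppose that $(X,D)$ is log canonical but not klt at $x$. Then there is a smallest lc center through $x$, and it is normal at $x$.
\end{thm}

\begin{thm}[Fujino--Hashizume {\cite[Theorem 1.2 and Definition 1.3]{FH}}]\label{thm:adj}
Let $Z$ be the normalization of an lc center of $(X,D)$. Then
$$(K_X+D)|_Z\sim_{\mathbf Q}K_Z+\Delta+M,$$
where $\Delta$ is effective and $M$ is the direct image of a nef $\mathbf Q$-divisor on a smooth birational model of $Z$. A prime divisor of $Z$ has coefficient at most $1$ in $\Delta$ if $(X,D)$ is log canonical at the generic point of its image. Adding to $D$ an effective $\mathbf Q$-divisor $A$ that does not contain the center adds $A|_Z$ to $\Delta$.
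\end{thm}

The next lemma says that a linear series of almost maximal volume has a small base locus.

\begin{lem}\label{lem:bezout}
Let $L$ be an ample line bundle on a smooth projective variety of dimension $N$. Let $R_a\subset H^0(aL)$ be a graded linear series with
$$\limsup_a N!\dim R_a/a^N>v>0.$$
Then there is an $a$ with $R_a\ne0$ and with the following property. Suppose that $R_a\subset R\subset H^0(aL)$, and that $G$ is a component of codimension $c$ of the base locus of $R$. If all members of $R$ have multiplicity at least $ta$ along $G$, then
$$t^c\,(L^{N-c}\cdot G)<L^N-v.$$
\end{lem}

\begin{proof}
Let $\nu$ be the valuation defined by a flag at a very general point, and let $P_a$ be the convex hull of $\frac1a\nu(R_a\setminus0)$. We have $P_a\subset P_{aa'}$, and $\dim R_a$ is at most the number of lattice points in $aP_a$. Hence $N!\operatorname{vol}(P_a)>v$ for some $a$. Let $M$ be the free part of $R_a$ on a resolution of its base ideal. The Okounkov body of $M$ contains a translate of $aP_a$, and it has volume $M^N/N!$ \cite[Theorem A]{LM}. So $M^N>va^N$. This inequality persists when the linear system is enlarged, and from now on $M$ denotes the free part of $R$.

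Take general members $D_1,\dots,D_c$ of $R$. Let $Z_0$ be the whole variety, and let $Z_j$ be the part of the cycle $Z_{j-1}\cdot D_j$ not contained in the base locus. For $j<c$, no discarded component contains $G$. Therefore $G$ occurs in $Z_{c-1}\cdot D_c$ with multiplicity at least $(ta)^c$, and
$$a^cL^N\ge(ta)^c(L^{N-c}\cdot G)+L^{N-c}\cdot Z_c.$$
Since $L$ and $M$ are nef and $aL-M$ is effective, the last term is $L^{N-c}\cdot M^c\ge M^N/a^{N-c}>va^c$.
\end{proof}

\begin{defn}
An \emph{admissible family} of dimension $m$ is an irreducible $(n-1)$-dimensional subvariety $\cF\subset Y\times B$ dominating both factors, where $B$ is smooth and projective of dimension $b=n-1-m\ge1$. If $m=0$, we also require $p_g(B)=0$.
\end{defn}

For the rest of this section, fix an admissible family. Let $F$ be its geometric generic fiber, $F_i$ the components of $F$, and $f=\deg F$. We extend scalars to $\overline{\mathbf C(B)}$, which is abstractly isomorphic to $\mathbf C$, without changing notation. The Galois group of $\mathbf C(B)$ permutes the $F_i$ transitively. A subvariety $G\subset Y$ containing some $F_i$ spreads out to a family covering $Y$. So $\deg G\ge\delta_k(Y)$ if $\dim G=k\ge1$.

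If $m=0$, the trace from $\cF$ to $B$ of any holomorphic $(n-1)$-form on $Y$ is holomorphic, hence zero. The points of $F$ therefore impose dependent conditions on $H^0(X,K_X+Y)$. In all cases $f\ge\delta_m(Y)$.

Let $V_a(s)\subset H^0(X,aY)$ be the space of sections vanishing to order at least $s$ along every $F_i$. Let $R_a(s)$ be its image in $H^0(Y,aY|_Y)$. For an integer $t\ge1$, set
$$\Lambda(t)=\limsup_a\frac{n!}{a^n}\operatorname{codim}V_a(ta).$$

\begin{lem}\label{lem:count}
(a) If $m\ge1$, then $\Lambda(t)\le\binom nb f\,t^b$.

\noindent(b) If $m=0$, then $\Lambda(t)\le f\,t^n$.

\noindent(c) Suppose that $m=0$ and that $\cF$ lies in an irreducible $n$-fold $\cW\subset X\times B$ dominating $X$. If the generic fiber of $\cW\to B$ has degree $w$, then $\Lambda(t)\le n\,w\,t^{n-1}$.
\end{lem}

\begin{proof}
(a) Let $\tilde\cF\to\cF$ be a resolution, with generic fiber $\tilde F$ over $B$. The conormal bundle of $\tilde F$ is trivial of rank $b$, and $\tilde\cF\to Y$ is \'etale at the generic points of $\tilde F$. Taking jets of order $\lambda$ gives an injection
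$$V_a(\lambda)/V_a(\lambda+1)\hookrightarrow H^0\big(\tilde F,\Sym^\lambda\Omega_X\otimes\cO(aY)\big).$$
Since $Y$ is smooth, $\Sym^\lambda\Omega_X|_Y$ has a filtration with quotients $\Sym^{\lambda-j}\Omega_Y\otimes\cO(-jY)$. Our jets are generically conormal to $F$. Pulling back differentials to $\tilde\cF$, we find that the $j$-th graded piece of $V_a(\lambda)/V_a(\lambda+1)$ embeds in
$$H^0\big(\tilde F,\Sym^{\lambda-j}(\cO^{\oplus b})\otimes\cO((a-j)Y)\big).$$
This space is zero for $j>a$, because $m\ge1$. Summing over $\lambda<ta$, we get
$$\operatorname{codim}V_a(ta)\le\binom{ta+b-1}{b}\sum_{i=0}^ah^0(\tilde F,iY)=\frac{f\,t^b}{b!\,(m+1)!}\,a^n+o(a^n).$$

(b) This is the number of conditions imposed by $f$ multiple points.

(c) A section vanishing to order $ta$ along the generic fiber of $\cW$ lies in $V_a(ta)$. This order can be computed on a resolution of $\cW$, whose generic fiber $\tilde W$ has trivial normal bundle. Hence $\operatorname{codim}V_a(ta)\le\binom{ta+n-2}{n-1}h^0(\tilde W,aY)$.
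\end{proof}

\begin{lem}\label{lem:restr}
$\limsup_a(n-1)!\dim R_a(ta)/a^{n-1}\ge Y^n-\Lambda(t)$.
\end{lem}

\begin{proof}
The equation of $Y$ has order one along $F$. So the kernel of $V_a(ta)\to R_a(ta)$ is $V_{a-1}(ta-1)$, which is contained in $V_{a-1}(t(a-1))$. For large $a$ every section of $aY|_Y$ lifts to $X$, and thus
$$\operatorname{codim}V_a(ta)\ge\operatorname{codim}V_{a-1}(t(a-1))+\operatorname{codim}R_a(ta).$$
Summing over $a$ gives $\liminf_a(n-1)!\operatorname{codim}R_a(ta)/a^{n-1}\le\Lambda(t)$.
\end{proof}

\begin{lem}\label{lem:diff}
Let $G\subset Y$ be an irreducible subvariety containing some $F_i$. If $G$ lies in the base locus of $R_a(s)$, then every member of $R_a(s+r)$ has multiplicity at least $r$ along $G$.
\end{lem}

\begin{proof}
We argue as in \cite[\S2]{EKL}. By generic smoothness, the multiplicity of a divisor along a subvariety that dominates one factor of a smooth product can be computed on a general fiber over that factor.

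Spread out $G$ and a section $\sigma\in V_a(s+r)$ over a smooth affine $T$, \'etale over $B$. We obtain $\cG\subset Y\times T$ and a section $\sigma$ on $X\times T$. The latter vanishes to order $s+r$ along the pull-back of $\cF$. Its derivatives of order at most $r$ in the directions of $T$ therefore give elements of $V_a(s)$, and so they vanish on $\cG$. Thus $\sigma|_{\{y\}\times T}$ has order greater than $r$ at the points of $\cG$. Since $\cG$ dominates $Y$, the section $\sigma|_{Y\times T}$ has order greater than $r$ along $\cG$. Now restrict to the generic fiber over $T$.
\end{proof}

\begin{prop}\label{prop:isolated}
Suppose that
\begin{equation}\label{eq:loss}
\Lambda(nt)<\delta_k(Y)\,t^{\,n-1-k}\qquad\text{for }m<k\le n-1.
\end{equation}
Then, for some $a$, every $F_i$ is an irreducible component of the base locus of $R_a(ta)$.
\end{prop}

\begin{proof}
Choose $\Lambda'$ larger than the left side of \eqref{eq:loss} and smaller than all the right sides. In particular $\Lambda'<Y^n$. By Lemma \ref{lem:restr}, we may apply Lemma \ref{lem:bezout} to the graded series $R_a(nta)$ with $v=Y^n-\Lambda'$. Fix the resulting $a$.

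The base loci of $R_a(jta)$, $j=1,\dots,n$, form an increasing sequence of proper subsets of $Y$. If the proposition fails, we can choose components $G_j$ of them with
$$F_i\subsetneq G_1\subset G_2\subset\dots\subset G_n.$$
For reasons of dimension, $G_j=G_{j+1}$ for some $j$. Call this variety $G$, and let $k>m$ be its dimension. By Lemma \ref{lem:diff}, the members of $R_a((j+1)ta)$ have multiplicity at least $ta$ along $G$. Lemma \ref{lem:bezout} gives $t^{n-1-k}\deg G<\Lambda'$, contradicting $\deg G\ge\delta_k(Y)$.
\end{proof}

\section{Extension of rational maps}

We first show that an admissible family on $Y$ is cut out, up to a small residual part, by a family covering $X$.

\begin{thm}\label{thm:fam}
Let $\cF\subset Y\times B$ be an admissible family of dimension $m$ and degree $f$. Let $t\ge2n$ be an integer such that
\begin{equation}\label{eq:fam}
\delta_k(Y)>(2n)^nf\,t^{k-m}\qquad\text{for }m<k\le n-1.
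\end{equation}
Then $\cF$ lies in an irreducible $n$-fold $\cW\subset X\times B$ dominating $X$, whose geometric generic fiber $W$ over $B$ has the following properties.

\noindent(a) $W$ is normal at the generic points of $F$.

\noindent(b) $(1-n/t)\deg W\le f$.

\noindent(c) If $\tilde W\to W$ is a resolution, then $(K_{\tilde W}-K_X)\cdot Y^m\cdot\tilde W\le(n/t)\deg W$.
\end{thm}

\begin{proof}
We first prove the conclusion assuming \eqref{eq:loss} in place of \eqref{eq:fam}.

Take $a$ as in Proposition \ref{prop:isolated}. Let $\mathfrak a\subset\cO_X$ be the base ideal of $V_a(ta)$, and let $c$ be its log canonical threshold at the generic point of $F_i$. The ideal is Galois invariant, so $c$ does not depend on $i$. Since $\mathfrak a$ has order at least $ta$ along $F_i$, we have $c\le n/(ta)$. Let $D$ be $c$ times the average of many general members of $V_a(ta)$. Then
$$D\equiv\epsilon Y,\qquad\epsilon=ca\le n/t\le1/2.$$
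The lc centers of $(X,D)$ are those of $(X,\mathfrak a^c)$. They lie in the zero locus of $\mathfrak a$ and are permuted by the Galois group.

Let $W_i$ be the smallest lc center containing $F_i$. By Theorem \ref{thm:min} it exists and is normal at the generic point of $F_i$. By Proposition \ref{prop:isolated}, $F_i$ is a component of $W_i\cap Y$. So either $W_i=F_i$, or else $\dim W_i=m+1$ and $W_i\not\subset Y$. The $W_i$ are conjugate, hence of the same dimension. In particular, $F_j\subset W_i$ implies $W_j=W_i$. Thus the reduced union $W=\bigcup W_i$ satisfies (a).

\begin{claim}
$\dim W=m+1$ and $(1-\epsilon)\deg W\le f$.
\end{claim}

\emph{The case $m\ge1$.} Let $\tilde F_i$ be the component over $F_i$ of the generic fiber of a resolution $\tilde\cF$ of $\cF$. The ramification formula for $\tilde\cF\to Y$ gives
\begin{equation}\label{eq:ram}
K_{\tilde F_i}\sim(K_X+Y)|_{\tilde F_i}+(\text{effective}).
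\end{equation}
If $W_i=F_i$, Theorem \ref{thm:adj} gives $K_{\tilde F_i}\cdot Y^{m-1}\le(K_X+\epsilon Y)\cdot Y^{m-1}\cdot F_i$. This contradicts \eqref{eq:ram}, so $\dim W_i=m+1$.

Choose $r$ with $rY$ very ample, and cut the normalization of $W_i$ by $m-1$ general members of $|rY|$. We obtain a normal surface $S$, on which $F_i$ determines an irreducible curve $C$. The same hypersurfaces cut out on $\tilde F_i$ the normalization $\tilde C$ of $C$. Put $H=K_X+(m-1)rY$, and use Mumford's intersection product on $S$. Adjunction on a normal surface and \eqref{eq:ram} give
$$(K_S+C)\cdot C\ge\deg K_{\tilde C}\ge(H+Y)\cdot C.$$
Now restrict the formula of Theorem \ref{thm:adj} to $S$, and let $\beta\in[0,1]$ be the coefficient of $C$ in $\Delta$. On a surface the direct image of a nef divisor is nef, so
$$(K_S+\beta C)\cdot C\le(H+\epsilon Y)\cdot C.$$
Subtracting, we find $(1-\beta)C^2\ge(1-\epsilon)\,Y\cdot C>0$, and hence $C^2\ge(1-\epsilon)\,Y\cdot C$. By the Hodge index theorem, $(1-\epsilon)\,Y^2\cdot S\le Y\cdot C$. This says that $(1-\epsilon)\deg W_i\le\deg F_i$, and we sum over $i$.

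\emph{The case $m=0$.} We first observe that there is no effective $\mathbf Q$-divisor $D'\equiv\epsilon'Y$, with $\epsilon'<1$, having every point of $F$ as an lc center. Indeed, given such a $D'$, let $A$ be a large multiple of the average of many general members of a linear system with base locus $F$. For small $\eta>0$, the points of $F$ are isolated in the non-klt locus of $D''=(1-\eta)D'+\eta A$, and $Y-D''$ is ample. By Nadel's vanishing theorem $F$ imposes independent conditions on $H^0(X,K_X+Y)$, which is false.

In particular the $W_i$ are curves. They all have the same degree $w_1$ and contain the same number $e$ of points of $F$, and $\deg W=fw_1/e$. Suppose that $e<(1-\epsilon)w_1$, and choose a rational $\lambda$ with $e/w_1<\lambda<1-\epsilon$. The curve $W$ is smooth along $F$, and $\lambda Y|_W-F$ is ample. For $q$ large and divisible, let $\mathfrak c\subset\cO_X$ be the ideal of the subscheme $qF\subset W$. Then $\mathfrak c\otimes\cO_X(q\lambda Y)$ is globally generated, by Serre's theorems on $W$ and for the ideal of $W$.

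Let $\rho$ be the largest number such that $(X,\mathfrak a^c\mathfrak c^\rho)$ is log canonical at a given point of $F$. By Galois invariance it is the same for all these points, and each of them is an lc center of this pair. Let $A$ be $\rho$ times the average of many general members of $|\mathfrak c\otimes\cO_X(q\lambda Y)|$. The divisor $A|_W$ has coefficient $\rho q$ at the points of $F$, so Theorem \ref{thm:adj} gives $\rho q\le1$. Thus $D'=D+A\equiv(\epsilon+\rho q\lambda)Y$ is a divisor of the kind just excluded. This proves the claim.

\medskip
The components of $W$ form one Galois orbit, so $W$ is the geometric generic fiber of an irreducible $n$-fold $\cW\subset X\times B$ containing $\cF$. The image of $\cW$ in $X$ strictly contains $Y$, so it is $X$. Property (b) follows from the claim, and (c) from Theorem \ref{thm:adj}.

It remains to deduce \eqref{eq:loss} from \eqref{eq:fam}. It suffices to show that $\Lambda(s)\le2^nfs^b$ for all $s$, since then
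$$\Lambda(nt)\le(2n)^nf\,t^b<\delta_k(Y)\,t^{\,n-1-k}.$$
For $m\ge1$ this is Lemma \ref{lem:count}(a). For $m=0$, put $t_0=2n$. Since $n^n\le(2n)^{n-1}$, Lemma \ref{lem:count}(b) and \eqref{eq:fam} give
$$\Lambda(nt_0)\le f\,n^n(2n)^n\le(2n)^nf\,t_0^{\,n-1}<\delta_k(Y)\,t_0^{\,n-1-k}.$$
So the first part of the proof applies with $t_0$ in place of $t$. It yields a family of curves of degree at most $2f$, and Lemma \ref{lem:count}(c) gives $\Lambda(s)\le2nfs^{n-1}\le2^nfs^b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
For this part we may replace $B$ by a smooth birational model. The graph $\cF$ of $\phi$ is then an admissible family, and $\gamma\le\delta_m(Y)\le f$. Put $t=\lfloor2nf/\gamma\rfloor+1$. Then $2n<t\le3nf/\gamma$, so Theorem \ref{thm:fam} applies. Writing $w=\deg W$, we obtain
\begin{equation}\label{eq:w}
w<2f,\qquad w-f\le\frac nt\,w<\gamma.
\end{equation}

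After a further birational modification of $B$, the family $\cW\to B$ is flat. All components of all its fibers then have dimension $m+1$ and degree at most $w$. Let $U$ be the normalization of $\cW$, with projections $u:U\to X$ and $\pi:U\to B$. We show that $u$ is birational.

Write $u^*Y=\sum e_jY_j$. By Theorem \ref{thm:fam}(a), there is one component $Y_0$ lying over $\cF$, and it maps birationally to $Y$. Since $\deg u=\sum e_j\deg(Y_j\to Y)$, summed over the components dominating $Y$, we must show that $e_0=1$ and that no other $Y_j$ dominates $Y$.

If $Y_j$ dominates $B$, let $f_j$ be the degree of its generic fiber. We have $f_0=f$ and $w=\sum e_jf_j$. So \eqref{eq:w} gives
\begin{equation}\label{eq:res}
e_0=1,\qquad\sum_{j\ne0}e_jf_j<\gamma\le\delta_m(Y).
\end{equation}

Suppose that some $Y_j$, $j\ne0$, dominates $Y$. If it does not dominate $B$, its nonempty fibers over $B$ have dimension $m+1$. Then $Y$ is covered by components of fibers of $\cW$, so $\delta_{m+1}(Y)\le w<2f$, against \eqref{eq:main}. Hence $Y_j$ dominates $B$. If $m\ge1$, its fibers cover $Y$ by $m$-dimensional subvarieties of degree at most $f_j$, against \eqref{eq:res}.

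Let $m=0$. Regard $\omega\in H^0(X,K_X+Y)$ as an $n$-form with a logarithmic pole along $Y$. The form $u^*\omega$ has at most logarithmic poles along the $Y_j$. Its residue along $Y_j$ is $e_j$ times the pull-back of $\operatorname{Res}_Y\omega$, which is zero unless $Y_j$ dominates $Y$. The trace to $B$ of the residue along $Y_0$ vanishes because $p_g(B)=0$. So the residue theorem on the general fiber of $\pi$ gives
$$\sum e_j\operatorname{Tr}_{Y_j/B}(\operatorname{Res}_Y\omega)=0,$$
the sum being over the $Y_j\ne Y_0$ that dominate $Y$.

At a general point of $B$, this is a linear relation among the values of $\omega$ at fewer than $\delta_0(Y)$ points, and these points may be taken in any prescribed dense open subset of $Y$. The relation is nontrivial. Indeed, the terms belonging to one point of $Y$ come from a single local branch of the image of $\bigcup Y_j$ in $Y\times B$, so they are positive multiples of the same nonzero Jacobian. This contradicts the definition of $\delta_0(Y)$.

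Thus $u$ is birational. The map $\psi=\pi\circ u^{-1}$ restricts to $\phi$, and its general fiber has degree $w<f+\gamma$.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $\tilde U\to U$ be a resolution, with general fiber $\tilde W$ over $B$. Write $K_{\tilde U}=u^*K_X+E$. The divisor $E$ is effective, and its support is the exceptional locus of $\tilde U\to X$. Theorem \ref{thm:fam}(c) and \eqref{eq:w} give $E\cdot Y^m\cdot\tilde W<1$, so
\begin{equation}\label{eq:E}
E\cdot Y^m\cdot\tilde W=0.
\end{equation}

Return to the original $B$, and choose a finite morphism $h:B\to\PP^b$. Write $h\circ\psi=(s_0:\dots:s_b)$, where the $s_i$ are sections of a line bundle on $X$ with no common divisor. Let $\Sigma$ be their common zero locus. Since $h$ is finite and $X$ is normal, $\Sigma$ is the indeterminacy locus of $\psi$. Its preimage in $\tilde U$ lies in $E$.

Let $W$ be a general fiber of $\psi$. After a linear change of coordinates, $s_1,\dots,s_b$ vanish on $W$. Then $\Sigma\cap W$ is the zero set of $s_0|_W$, so it is either empty or of pure dimension $m$. In the second case some prime divisor of $\tilde W$ lies in $E$ and has positive degree, contradicting \eqref{eq:E}. So $\Sigma\cap W=\emptyset$.
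\end{proof}

\begin{proof}[Proof of (iii)]
If $n=2$ then $b=1$, and $\Sigma$ lies in every member of the pencil spanned by $s_0$ and $s_1$. So $\Sigma=\emptyset$ by (ii).

Let $m\ge1$ and put $g=h\circ\phi:Y\to\PP^b$. By (ii), there is a dense open subset of $\PP^b$ whose preimage $Y^\circ\subset Y$ misses $\Sigma$. For $j\ge1$, the higher direct images of $\omega_Y(jY)$ vanish, by relative Kodaira vanishing. Duality gives
$$R^ig_*\cO_Y(-jY)=\mathcal Ext^{\,i-m}\big(g_*\omega_Y(jY),\omega_{\PP^b}\big).$$
This sheaf is zero for $i=0$ and torsion free for $i=1$. Put $T_j=g^*T_{\PP^b}\otimes\cO_Y(-jY)$. By the Leray spectral sequence, $H^0(Y^\circ,T_j)=0$ and $H^1(Y,T_j)\to H^1(Y^\circ,T_j)$ is injective.

Suppose that $g$ has been extended to a morphism $g_j$ on the subscheme $jY$, agreeing with $h\circ\psi$ over $Y^\circ$. The obstruction to extending $g_j$ to $(j+1)Y$ lies in $H^1(Y,T_j)$. It vanishes on $Y^\circ$, so it is zero. The extension again agrees with $h\circ\psi$ over $Y^\circ$, since $H^0(Y^\circ,T_j)=0$. Hence $g_j$ exists for all $j$.

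Let $y\in Y$, and suppose that the coordinate $x_0$ of $\PP^b$ is nonzero at $g(y)$. Near $y$, the equality $s_i=s_0\,g_j^*(x_i/x_0)$ holds generically on $jY$. It therefore holds on $jY$, which has no embedded points. As $j$ is arbitrary, Krull's intersection theorem shows that $s_0$ divides every $s_i$ in $\cO_{X,y}$. So $y\notin\Sigma$.

We have shown that $\Sigma$ misses the ample divisor $Y$. But every component of $\Sigma$ has dimension at least $n-b-1=m\ge1$. Hence $\Sigma=\emptyset$.
\end{proof}

Taking $m=0$ and $\gamma=1$, we obtain Serrano's alternative for the gonality in every dimension.

\begin{cor}
Either
$$\irr(Y)\ge\min_{1\le k\le n-1}\big((3n)^{-2n}\,\delta_k(Y)\big)^{1/(k+1)},$$
or every map computing $\irr(Y)$ is the restriction of an almost holomorphic map $X\dashrightarrow\PP^{n-1}$.
\end{cor}

\begin{proof}[Proof of Theorem \ref{thm:lef}]
Let $j>k$. By the properness of Chow varieties, every point of $Y$ lies on a $j$-dimensional subvariety of $X$ of degree at most $\delta_j(X)$. This subvariety either lies in $Y$, or meets $Y$ in a $(j-1)$-cycle of the same degree. The upper bound follows.

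Put $A=(2n)^{2n}$, and apply Theorem \ref{thm:fam} with $t=2n$ to an admissible family of dimension $m$ and degree $f$. Either \eqref{eq:fam} fails, or $\delta_{m+1}(X)\le2f$. In both cases
\begin{equation}\label{eq:step}
Af\ge\min\Big\{\delta_{m+1}(X),\ \min_{j>m}\delta_j(Y)\Big\}.
\end{equation}
For $1\le m\le n-2$ there is an admissible family with $f=\delta_m(Y)$, obtained by cutting down the parameter space of a covering family. Starting from $\delta_{n-1}(Y)=\delta_n(X)$, descending induction gives
$$\min_{j\ge k}\delta_j(Y)\ge A^{-(n-1-k)}\min_{j>k}\delta_j(X).$$

Finally, take a family of curves of gonality $\cg(Y)$ covering $Y$, over a base $T$ of dimension $n-2$. After a generically finite base change, the pencils give a rational map from the total space to $B=T\times\PP^1$. The image of the total space in $Y\times B$ is an admissible family with $m=0$ and $f\le\cg(Y)$. One more application of \eqref{eq:step} finishes the proof.
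\end{proof}

We now specialize to $Y\in|dL|$, where $L$ is any ample line bundle and $d\ge n^2$. In this case
\begin{equation}\label{eq:dL}
\delta_k(Y)\ge c_n\,d^{\,k+1}\qquad\text{for }0\le k\le n-1.
\end{equation}
For $k\ge1$ this follows from Theorem \ref{thm:lef}, since $\delta_j(X)\ge d^j$. For $k=0$, the theorem of Angehrn and Siu \cite{AS} says that $K_X+dL$ separates any $r$ distinct points if $d>n(n+2r-1)/2$. Hence $\delta_0(Y)\ge d/n-(n-1)/2\ge d/(2n)$.

\begin{cor}\label{cor:irr}
Let $C_n=4n(2n)^n/c_n^2$. Let $L$ be ample, and let $Y\in|dL|$ be smooth.

\noindent(i) Let $\phi:Y\dashrightarrow B$, $m$ and $f$ be as in Theorem \ref{thm:main}, without assuming \eqref{eq:main}. Suppose that $f\le\ell\,d^{m+1}$ and $d\ge C_n\ell^2$, for some $\ell\ge1$. Then $\phi$ extends to a rational map $X\dashrightarrow B$ whose general fiber has degree less than $f+c_nC_n\ell^2d^m$.

\noindent(ii) Let $\mu=\mu(X,L)$ and $d\ge C_n\mu^2$. Then
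$$d\mu-C_n\mu^2<\irr(Y)\le d\mu,$$
and every map computing $\irr(Y)$ extends to a map $X\dashrightarrow\PP^{n-1}$ whose general fiber has $L$-degree $\mu$.
\end{cor}

\begin{proof}
(i) Put $A=c_nC_n$ and $\gamma=A\ell^2d^m$. By \eqref{eq:dL}, $\gamma\le c_nd^{m+1}\le\delta_m(Y)$. We have $3nf/\gamma\le3nd/(A\ell)$ and $3n/(A\ell)\le1$. So the right side of \eqref{eq:main} is at most
$$(2n)^n\,\frac{3n}{A}\,d^{\,k+1}=\frac34\,c_nd^{\,k+1}<\delta_k(Y),$$
and Theorem \ref{thm:main} applies.

(ii) Take a map $X\dashrightarrow\PP^{n-1}$ whose general fiber has $L$-degree $\mu$, and flatten its graph. The strict transform of $Y$ dominates the base, since otherwise $Y$ would be covered by curves of degree at most $d\mu<\delta_1(Y)$. Hence $\irr(Y)\le d\mu$.

Now apply (i) with $\ell=\mu$ to a map of degree $\irr(Y)$. The degree $w$ of the general fiber of the extension is a multiple of $d$, and
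$$d\mu\le w<\irr(Y)+A\mu^2<d(\mu+1).$$
So $w=d\mu$, and both statements follow.
\end{proof}

\begin{exmp}\label{ex:sharp}
Let $2m\le n-1$. Let $Y\subset\PP^n$ be a smooth hypersurface of degree $d\ge n^2$ containing an $m$-plane, and let $\phi:Y\dashrightarrow\PP^{n-m-1}$ be the projection from that plane. Its general fiber is a hypersurface of degree $d-1$ in a $\PP^{m+1}$, so $f=(d-1)d^m$. Take $\gamma=d^m\le\delta_m(Y)$. By \eqref{eq:dL},
$$\delta_k(Y)>c_n\,f\,(f/\gamma)^{k-m}\qquad\text{for }m<k\le n-1.$$
Yet the conclusion of Theorem \ref{thm:main}(i) fails, because every $(m+1)$-dimensional subvariety of $\PP^n$ has degree at least $d^{m+1}=f+\gamma$. Thus the theorem becomes false if the right sides of \eqref{eq:main} are divided by a sufficiently large constant depending only on $n$. For $n=2$ and $m=0$, this is the projection of a plane curve from one of its points.
\end{exmp}

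\end{document}
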